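# An elementary proof of the 1/e bound for online submodular maximization with preemption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchbinder, Feldman and Schwartz proved that unconstrained online submodular maximization with preemption has a $1/e$-competitive algorithm, and a $(1/e-\varepsilon)$-competitive one running in polynomial time. We give a half-page proof from the definition of submodularity, with no loss of $\varepsilon$. The algorithm keeps the elements whose marginal value in a random order is positive. We analyze it by generating that order through sampling *with replacement*, which reduces the theorem to two one-line recurrences. The proof uses no multilinear extension, calculus, concentration bound or external lemma.

## 1. Introduction

### The problem

Let $f$ be a nonnegative function on the subsets of a finite set. Write $f(u\mid A)=f(A\cup\{u\})-f(A)$, which is $0$ if $u\in A$. We assume that $f$ is *submodular*:
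$$f(u\mid A)\ge f(u\mid B)\qquad\text{whenever }A\subseteq B\text{ and }u\notin B.$$
We do not assume that $f$ is monotone or that $f(\varnothing)=0$.

Elements $u_1,u_2,\dots$ arrive one at a time. The function and the arrival order are fixed in advance. The algorithm does not know how many elements will arrive, and it may evaluate $f$ only on sets of revealed elements. It starts with $S_0=\varnothing$, and when $u_i$ arrives it chooses a set $S_i\subseteq S_{i-1}\cup\{u_i\}$. Thus it may drop elements but can never take them back. It is *$c$-competitive* if, for every $n$,
$$\mathbb E f(S_n)\ge c\max_{O\subseteq\{u_1,\dots,u_n\}}f(O).$$

The headline result of Buchbinder, Feldman and Schwartz is the following.

**Theorem A** ([2, Theorem 1.2]). *There is a $1/e$-competitive algorithm. For every constant $\varepsilon>0$, it can be implemented in polynomial time at the cost of an $\varepsilon$ loss in the ratio.*

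### Previous work

A uniformly random subset is $1/4$-competitive, and no polynomial-time algorithm beats $1/2$, even offline [4]. With unlimited computation, no online algorithm beats $4/5$ [2]. We know of two routes to Theorem A.

**The original proof** [2] defines its algorithm through partial derivatives of the multilinear extension of $f$. It describes the output by the zeros of these derivatives, imports a lemma on random sets, and solves a differential inequality. The polynomial-time statement needs an appendix of ten further numbered claims. These estimate the derivatives by coupled sampling and repeat the analysis with error terms.

**The random-order route** orders the elements at random and keeps those with positive marginal value. Iyer, Jegelka and Bilmes [7] studied this rule offline and proved the ratio $1/4$. In recent work on dynamic algorithms, Hajiaghayi [6, §1.2.1] proved the ratio $\sqrt2-1$ for it and observed that insertions only decrease the marginals. Together, these two facts imply Theorem A with $\sqrt2-1$ in place of $1/e$, the best ratio we know.

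Hajiaghayi's analysis also uses the multilinear extension. It derives two marginal bounds from directional concavity. It then combines them with weight functions chosen so that an integration by parts cancels the unwanted terms.

### What is new

We give an elementary proof of the following statement, which contains both parts of Theorem A.

**Theorem 1.** *There is a polynomial-time online algorithm that makes $i+1$ value queries at the $i$-th arrival and satisfies*
$$\mathbb E f(S_n)\ \ge\ \Big(1-\frac1n\Big)^{n-1}f(O)\ \ge\ \frac{f(O)}e$$
*for every $n\ge1$ and every $O\subseteq\{u_1,\dots,u_n\}$. (Here $0^0=1$.)*

The contribution is the proof. The algorithm is the random-order rule of [6, 7], and the constant is that of [2].

The new step is to view the random order as the order of first appearances in a sequence of independent draws. The rule then obeys the same recurrence as the offline Random Greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [1]. Inequality (2) below is the standard step behind Edmonds' greedy bound [3]. Inequality (5) is a discrete counterpart of the differential inequality in [2].

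Section 2 is the entire proof. Two optional appendices give short proofs of Hajiaghayi's constant and of the cardinality-constrained theorem of [2].

## 2. Proof of Theorem 1

Write $z^+=\max\{z,0\}$. Adding the elements of $B$ to $A$ one at a time and using submodularity gives
$$\sum_{u\in B}f(u\mid A)\ \ge\ f(A\cup B)-f(A).\tag{1}$$

> **Algorithm.** Keep a list of all revealed elements, including those not held. Insert $u_i$ at one of the $i$ possible positions, uniformly at random. Let $w(u)$ be the marginal value of $u$ with respect to the set of its predecessors in the current list. Hold $S_i=\{u: w(u)>0\}$.

An insertion can only enlarge the set of predecessors of an old element $u$, so it can only decrease $w(u)$. Hence $S_i\subseteq S_{i-1}\cup\{u_i\}$. To compute $w$, it suffices to evaluate $f$ on the $i+1$ prefixes of the list.

**Sampling with replacement.** Let $N=\{u_1,\dots,u_n\}$ and $S=S_n$. After $n$ arrivals the list is a uniformly random ordering of $N$, and it determines $S$. For the analysis, we may therefore generate it as follows. Draw $x_1,x_2,\dots$ independently and uniformly from $N$, and list the elements in order of first appearance. Almost surely every element appears, and by symmetry the ordering is uniform.

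Let $P_k=\{x_1,\dots,x_k\}$, with $P_0=\varnothing$. Then
$$f(S\cap P_{k+1})-f(S\cap P_k)\ \ge\ f(x_{k+1}\mid P_k)^+.\tag{2}$$
Indeed, if $x_{k+1}\in P_k$, both sides are $0$. Otherwise $P_k$ is the set of predecessors of $x_{k+1}$, so the right side is $w(x_{k+1})^+$. If $x_{k+1}\notin S$, both sides are again $0$. If $x_{k+1}\in S$, the left side is $f(x_{k+1}\mid S\cap P_k)$, which is at least $w(x_{k+1})>0$ by submodularity.

The right side of (2) is at least $f(P_{k+1})-f(P_k)$, and it is at least $0$. Sum the first bound over the first $k$ draws, and the second over all later draws. This gives
$$f(P_k)\ \le\ f(S\cap P_k)\ \le\ f(S).\tag{3}$$

**Two recurrences.** Put
$$a_k=\mathbb E f(S\cap P_k),\qquad b_k=\mathbb E f(O\cup P_k).$$
The draw $x_{k+1}$ is uniform on $N$ and independent of $P_k$. So (1) and $f(N)\ge0$ give
$$b_{k+1}-b_k\ =\ \frac1n\,\mathbb E\sum_{u\in N}f(u\mid O\cup P_k)\ \ge\ \frac{f(N)-b_k}{n}\ \ge\ -\frac{b_k}{n}.\tag{4}$$
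Next, take expectations in (2) and discard the nonnegative contribution of draws outside $O$. By (1) and (3),
$$a_{k+1}-a_k\ \ge\ \frac1n\,\mathbb E\sum_{u\in O}f(u\mid P_k)\ \ge\ \frac{b_k-\mathbb E f(P_k)}{n}\ \ge\ \frac{b_k-a_k}{n}.\tag{5}$$

Let $q=1-1/n$. Since $b_0=f(O)$, (4) gives $b_k\ge q^kf(O)$. Then (5) gives $a_{k+1}\ge q\,a_k+q^kf(O)/n$. Using (3) and $a_0\ge0$, we conclude that
$$\mathbb E f(S)\ \ge\ a_n\ \ge\ \sum_{k=0}^{n-1}q^{\,n-1-k}\,\frac{q^kf(O)}n\ =\ q^{\,n-1}f(O).$$
Finally, $q^{n-1}=1$ for $n=1$, and $q^{-(n-1)}=\big(1+\frac1{n-1}\big)^{n-1}\le e$ for $n\ge2$. ∎

## 3. Remarks

**Why the proof is shorter.** Both earlier analyses follow a random set containing a fraction $t$ of the elements. The next element comes from the remaining fraction $1-t$. This puts a coefficient $1/(1-t)$ into their inequalities, which then have to be integrated. Both also need a separate lower bound on the value of the union of $O$ with that random set.

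Allowing repeated draws costs nothing, since a repeat has marginal value $0$, and it removes both complications. Every step has the same coefficient $1/n$, so the integration becomes a sum of $n$ equal terms. The bound on the union becomes (4), which is one more use of (1). As in [6, 7], the algorithm uses exact marginals of $f$, so the estimation appendix of [2] is also unnecessary.

**Random bits.** The algorithm draws one uniform integer per arrival, whereas that of [2] draws uniform reals. Suppose only fair bits are available and a worst-case time bound is required. At step $i$, reduce a random $\lceil\log_2(i^3/\varepsilon)\rceil$-bit integer modulo $i$. The total variation error over all steps is at most $\sum_i\varepsilon/(2i^2)<\varepsilon$. The ratio is therefore at least $1/e-\varepsilon$, as in Theorem A.

## Appendix A. The constant $\sqrt2-1$ without weight functions

Hajiaghayi's stronger constant also has a short proof. The two bounds (7) are from [6]. Our contribution is the last step, which replaces the weight functions and integration by parts with the choice of one maximizing point. The inequality in [6] has additional nonnegative terms in $f(\varnothing)$ and $f(N)$, which the competitive ratio does not need.

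**Proposition 2** (Hajiaghayi [6]). *The set $S$ of Section 2 satisfies $\mathbb E f(S)\ge(\sqrt2-1)f(O)$.*

*Proof.* Consider any ordering of $N$ with marginals $w$, and write $w(X)=\sum_{u\in X}w(u)$. Building $X$ in that order gives Edmonds' bound [3]:
$$f(X)\ge f(\varnothing)+w(X),\quad\text{with equality if $X$ is a prefix.}\tag{6}$$

Generate the random list by sorting independent uniform labels $\theta_u\in[0,1]$. Put
$$R_t=\{u:\theta_u<t\},\qquad \varphi(t)=\mathbb E f(R_t),\qquad g_u(t)=\mathbb E f(u\mid R_t\setminus\{u\}).$$
Thus $g_u(t)$ is the expectation of $w(u)$ given $\theta_u=t$.

Apply (6) to a fixed ordering that lists $O$ first, and take expectations. Since $f\ge0$, this gives the left inequalities below. The right ones follow from submodularity, by adding or removing one element at a time:
$$(1-t)f(O)\ \le\ \mathbb E f(R_t\cup O)\ \le\ \varphi(t)+(1-t)\sum_{u\in O}g_u(t),$$
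$$t\,f(O)\ \le\ \mathbb E f(R_t\cap O)\ \le\ \varphi(t)-t\sum_{u\notin O}g_u(t).$$
Hence, for $0<t<1$,
$$\sum_{u\in O}g_u(t)\ge f(O)-\frac{\varphi(t)}{1-t},\qquad-\sum_{u\notin O}g_u(t)\ge f(O)-\frac{\varphi(t)}{t}.\tag{7}$$

Let $r=1/\sqrt2$. Let $K$ be the maximum of the continuous function $\varphi(t)/(t(1-t))$ on $[1-r,r]$, attained at $s$. Form $X$ from the prefix $R_s$ by adding the elements of $O$ with labels in $[s,r)$ and removing the elements outside $O$ with labels in $[1-r,s)$.

By (6) and the definition of $S$, we have $f(S)\ge f(\varnothing)+w(S)\ge f(\varnothing)+w(X)$. Take expectations, and use (7) and $\varphi(s)=Ks(1-s)$:
$$\begin{aligned}
\mathbb E f(S)&\ge Ks(1-s)+\int_s^r\big(f(O)-Kt\big)\,dt+\int_{1-r}^s\big(f(O)-K(1-t)\big)\,dt\\
&=(2r-1)f(O)+K\big(\tfrac12-r^2\big)\\
&=(\sqrt2-1)f(O).\qquad∎
\end{aligned}$$

## Appendix B. The cardinality constraint

The other algorithmic result in the abstract of [2] concerns holding at most $k\ge1$ elements and competing with sets $O$ of size at most $k$. Theorem 1.5 of [2] gives the ratio $56/627$, less $\varepsilon$ in polynomial time, and a deterministic ratio $1/4$ for monotone $f$.

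For completeness we include a short proof. We claim no new idea here: it combines Kuhnle's threshold rule [8] with the subsampling of Feldman, Karbasi and Kazemi [5], who obtain a better non-monotone ratio. It uses one published lemma [1, Lemma 2.2], in the following form. If a random set $A$ contains each element with probability at most $p$, not necessarily independently, then $\mathbb E f(A\cup O)\ge(1-p)f(O)$.

**Algorithm.** Fix $c>0$ and $0<p\le1$, and start with $A=\varnothing$. When $u$ arrives, set $w(u)=f(u\mid A)$ and call $u$ *eligible* if $w(u)\ge cf(A)/k$. Add an eligible element to $A$ with probability $p$. Hold the set $S$ of the last $k$ elements added to $A$, or all of $A$ if $|A|\le k$.

**Analysis.** The value $f(A)$ never decreases. If $S\ne A$, then
$$f(A)\ge(1+c/k)^kf(A\setminus S)\ge(1+c)f(A\setminus S).$$
Submodularity and nonnegativity give $f(S)\ge f(A)-f(A\setminus S)$. So in all cases $f(S)\ge\frac{c}{1+c}f(A)$.

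Let $D$ be the set of eligible elements that were not added. Each element's coin is independent of its weight and eligibility, so
$$\mathbb E\,w(D)=\tfrac{1-p}p\,\mathbb E\,w(A)\le\tfrac{1-p}p\,\mathbb E f(A).$$
The ineligible elements of $O$ have total weight at most $cf(A)$, and the weights in $D$ are nonnegative. By (1) and submodularity,
$$f(A\cup O)\le f(A)+w(O\setminus A)\le(1+c)f(A)+w(D).$$
Therefore
$$\mathbb E f(S)\ \ge\ \frac{c}{(1+c)(c+1/p)}\;\mathbb E f(A\cup O).$$
For monotone $f$, the deterministic choice $c=p=1$ gives $1/4$. For general $f$, the choice $c=3/2$, $p=2/5$ and the lemma give $9/100>56/627$. ∎
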